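\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\sK}{\mathsf K}
\newcommand{\sk}{\mathsf k}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\Var}{\operatorname{Var}}
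\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title[Markoff type cubic surfaces in short progressions]{The integral Hasse principle for Markoff type cubic surfaces in short progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of failures of the integral Hasse principle for $x^2+y^2+z^2-xyz=a$ when $a$ is confined to a thin subset of $[-A,A]$. In every arithmetic progression with common difference $k$ and at least $A^{2/3+\eps}$ terms, the proportion of failures is $O_\eps((k/\varphi(k))^4(\log A)^{-2})$. For intervals the same bound holds down to length $A^{2/3-\delta}$, with an absolute $\delta>0$. The theorems of Ghosh--Sarnak and Mishra give no information on sets with fewer than $A/(\log A)^2$ elements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For an integer $a$, let $\mathcal U_a$ be the affine surface over $\Z$ given by
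\[
M(x,y,z):=x^2+y^2+z^2-xyz=a .
\]
It has points over $\RR$ and over every $\Z_p$ exactly when $a$ is \emph{admissible}, that is, $a\not\equiv3\pmod 4$ and $a\not\equiv\pm3\pmod 9$ \cite[Proposition 6.1]{GS}. Let $\cE$ be the set of admissible $a$ with $\mathcal U_a(\Z)=\emptyset$. These are the failures of the integral Hasse principle. Put $\cE(A)=\cE\cap[-A,A]$.

Ghosh and Sarnak \cite[Theorem 1.2]{GS} proved that $\#\cE(A)=o(A)$ and that $\#\cE(A)\gg\sqrt{A/\log A}$. Mishra \cite[Theorem 1.1]{Mi} obtained
\begin{equation}\label{mishra}
\#\cE(A)\ll_\eps A(\log A)^{-2+\eps},
\end{equation}
and deduced the Hasse principle for almost all members of sparse sequences such as the shifted primes. This bound says nothing about a set with fewer than $A/(\log A)^2$ elements. We treat sets that are thinner by a power of $A$.

\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ with the following property. Let $\eps>0$ and $A\ge2$, and let $\cP\subset[-A,A]$ be an arithmetic progression of integers with common difference $k\ge1$. Suppose that either
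\begin{enumerate}
\item[(a)] $\#\cP\ge A^{2/3+\eps}$, or
\item[(b)] $k=1$ and $\#\cP\ge A^{2/3-\delta}$.
\end{enumerate}
Then
\[
\#(\cE\cap\cP)\ll_\eps\Big(\frac{k}{\varphi(k)}\Big)^4\frac{\#\cP}{(\log A)^2}.
\]
\end{theorem}

There is no condition on the factorisation of $k$, on the residue class, or on the position of $\cP$. The special case $\cP=[-A,A]\cap\Z$ is \eqref{mishra} without the $\eps$. The computations in \cite{GS} suggest that $\#\cE(A)$ grows roughly like $A^{0.8875}$, and even an upper bound of that strength would not imply Theorem \ref{main}. The following corollary is immediate; its first part also uses the prime number theorem in short intervals \cite{Hu}.

\begin{corollary}
\textup{(1)} Fix $c\in\Z$. For large $A$, the surface $\mathcal U_{p+c}$ satisfies the integral Hasse principle for all but a proportion $O(1/\log A)$ of the primes $p\in[A,A+A^{2/3}]$.

\textup{(2)} Let $36\mid k$ and let $b$ be admissible. All but a proportion $O_\eps((\log\log k)^4(\log k)^{-2})$ of the integers $a\equiv b\pmod k$ in $[1,k^{3+\eps}]$ are values of $M$.
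\end{corollary}

Loughran and Mitankin \cite{LM} and Colliot-Th\'el\`ene, Wei and Xu \cite{CWX} studied the integral Brauer--Manin obstruction in this family. It accounts for $\asymp\sqrt{A/\log A}$ elements of $\cE(A)$, and $\gg\sqrt{A/\log A}$ further elements are not explained by it.

Our proof uses the variance method of \cite{GS}, with a truncated singular series as in \cite{Mi,Wa}. Once $z$ is fixed, the off-diagonal part of the variance is a shifted convolution of two binary quadratic forms, which we have to evaluate along $\cP$. For the model sum $\sum d(n)d(n+h)$, spectral theory handles intervals of length $A^{2/3+\eps}$ \cite{DI}. Grimmelt and Merikoski \cite[\S1.1]{GM} handle squarefree moduli up to $A^{0.281}$, and up to $A^{1/3-\eps}$ under the Ramanujan--Petersson and Selberg conjectures. We use Kloosterman's circle method, so exceptional eigenvalues play no role. For (a) we combine Weil's bound with a sharp fourth moment for the dual sums, valid for all moduli. Its archimedean part is a spacing argument of the kind used in \cite{BI}. For (b) we regard the dual sums as functions of the denominator and the inverted numerator of a Farey fraction. Locally their frequencies lie on a curve, while the phase coming from the shift behaves like a random function, and this forces further cancellation. Finally, we weight the variance by the inverse square of the local densities, so that small values of the singular series cause no loss.

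\begin{remark}
We do not obtain a power saving for $\#\cE(A)$, or any exponent larger than $2$ for the logarithm. The average number of orbits of integral points has order $(\log A)^2$ \cite{GS}, so $2$ is the natural limit of a second moment argument. The constant $\delta$ is very small, and we have not computed it.
\end{remark}

\subsection{Structure of the paper}
Section \ref{prelim} defines the variance and collects the local and real estimates. Section \ref{variance} bounds the variance, Section \ref{small} shows that the truncated singular series is rarely small, and Section \ref{final} deduces Theorem \ref{main}. The shifted convolution estimate is proved in Appendix \ref{app}.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$. The Kronecker symbol is $\chi_d$, the Kloosterman sum is $S(m,n;q)$, and $\Kl_q(n)=q^{-1/2}S(1,n;q)$. A bar on a residue class denotes its inverse, $\sum^*$ runs over reduced classes, and $\EE$ is the mean over a period. The letter $\eta$ denotes an arbitrarily small positive number and $C$ an absolute constant; both may change from line to line. Implied constants may depend on $\eps$ and $\eta$. A quantity is \emph{negligible} if it is $O_j(A^{-j})$ for all $j$. When a parameter $2\le B\le A$ is present, $f\lesssim g$ means $f\ll B^CA^\eta g$.

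We use two forms of the divisor bound without comment. If $D\le A^{C}$, then $O(A^\eta)$ integers $q\le A$ satisfy $q\mid D^\infty$. An integral binary quadratic form with non-square discriminant and coefficients $O(A^C)$ takes any given value at $O(A^\eta)$ integer points of size $O(A^C)$.

\section{Preliminaries}\label{prelim}

\subsection{The approximate variance}\label{setup}
Fix smooth functions $w,\psi\ge0$ on $\RR$ such that $\one_{[-1,1]}\le w\le\one_{[-2,2]}$, $\psi$ is supported in $[-1,1]$, and $\sum_{j\in\Z}\psi(u-j)=1$.

\begin{definition}
A \emph{sector} of height at most $B$ is a pair of real linear forms $\ell_1,\ell_2$ on $\RR^2$, with coefficients bounded by $B$, such that $F=\ell_1\ell_2$ has integer coefficients and odd non-square discriminant $d$. Put $\Psi(v)=\psi(\frac12\log(\ell_1(v)/\ell_2(v)))$ if $\ell_1(v),\ell_2(v)>0$, and $\Psi(v)=0$ otherwise. The \emph{counting function} of the sector is
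\[
\rho(t)=\sum_{v\in\Z^2,\ F(v)=t}\Psi(v).
\]
\end{definition}

Given an integer $r\ge1$, put $\sigma(d)=\prod_{p\mid r}(1-\chi_d(p)/p)$. A \emph{test function} is a function $\phi$ on $\Z$, with $|\phi|\le1$, that has a period $W$ coprime to $r$. For $m\in\Z$ and a rational $\theta$ with denominator coprime to $r$, put
\[
G_{F,m}(\theta;\phi)=\EE_v\,\phi\big(\bar r(F(v)-m)\big)\,e\big(\theta\bar r(F(v)-m)\big),
\]
where $v$ and $\bar r$ are taken modulo the product of $W$ and the denominator of $\theta$.

We now fix the progression to be studied. Let $A$ be large, let $b$ be admissible with $|b|=A$, and put $\varsigma=b/A$. Let $k$ be a positive multiple of $864=2^53^3$, let $N\le A/(100k)$, and assume that
\begin{equation}\label{cases}
\text{(a)}\quad N\ge A^{2/3+\eps}\qquad\text{or}\qquad\text{(b)}\quad k=864,\ \ N\ge A^{2/3-\gamma_0},
\end{equation}
where $\gamma_0$ is the absolute constant of Theorem \ref{conv}. Put $a_n=b+\varsigma kn$. Let $Z=A^\vartheta$, with $\vartheta>0$ sufficiently small in terms of $\eps$, and put
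\[
T=A/N,\quad P=Z^{1/10},\quad W_0=Z^{1/100},\quad y_0=(\log A)^4,\quad U=\lfloor\tfrac14\log Z\rfloor-2 .
\]

\begin{lemma}\label{setZ}
There are $\kappa\mid12$ and a set $\cZ$ of odd integers in $[Z,Z^2]$ such that, with
\[
r=k/\kappa^2,\quad d_z=z^2-4,\quad m_z=\varsigma(b-z^2)/\kappa^2,\quad \nu_z=U/\sqrt{d_z},\quad\lambda=\sum_{z\in\cZ}\nu_z,
\]
the following hold.
\begin{enumerate}
\item For $z\in\cZ$ we have $m_z\in\Z$, $(d_zm_z,r)=1$ and $\sigma(d_z)\gg1$.
\item $(\varphi(k)/k)^4(\log A)^2\ll\lambda\ll(\log A)^2$.
\item If $(q,r)=1$, the sum of $\nu_z$ over the $z\in\cZ$ in any class modulo $q$ is $\lambda/q+O(A^\eta/Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First fix $z$ modulo $864$. Take $z$ odd, with $z^2\equiv b+16\pmod{32}$ if $b\equiv1\pmod8$. Take $z\equiv3\pmod9$ if $27\mid b$, and $z\equiv0\pmod 9$ otherwise. As $b$ is admissible, $v_2(b-z^2)\in\{0,2,4\}$ and $v_3(b-z^2)\in\{0,2\}$ are constant on this class. This determines $\kappa\mid12$ with $(d_zm_z,6)=1$. Note that $r$ and $k$ have the same prime factors.

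For $p\mid r$ with $p\ge5$, exclude the at most four classes with $p\mid(z^2-4)(b-z^2)$. Since $\sum_{z\bmod p}(\frac{z^2-4}p)=-1$, the mean of $(1-\chi_{d_z}(p)/p)^{-1}$ over the remaining classes is $1+O(p^{-2})$. Let $r_0$ be the product of these primes $p$ up to $\sqrt{\log A}$. By Markov's inequality, $\prod_{p\mid r_0}(1-\chi_{d_z}(p)/p)\gg1$ for at least half of the remaining classes modulo $r_0$, and we keep only those. This defines $\cZ$. The prime factors $p>\sqrt{\log A}$ of $r$ have $\sum1/p\ll1$, so (1) holds.

Our congruence conditions have density $\gg(\varphi(k)/k)^4$. Their indicator function is a signed sum of at most $r_05^{\omega(r)}\ll A^\eta$ indicator functions of residue classes, to moduli dividing $k$. As $\nu_z$ is monotone, comparison with an integral in each class gives (2) and (3).
\end{proof}

For $z\in\cZ$ let $F_z(x,y)=\varsigma(x^2+y^2)+zxy$, a primitive form of discriminant $d_z$. Then
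\begin{equation}\label{fibre}
M(\kappa x,-\varsigma\kappa y,z)=a_n\iff F_z(x,y)=m_z+rn .
\end{equation}
We have $A/300\le m_z\le2A$ and $rN\le m_z/50$. Also $F_z=\ell_1\ell_2$, where
\begin{equation}\label{ells}
\ell_1=\tfrac12(\tilde x+\sqrt{d_z}\,y),\qquad \ell_2=\tfrac\varsigma2(\tilde x-\sqrt{d_z}\,y),\qquad\tilde x=zy+2\varsigma x .
\end{equation}
Let $\rho_{z,j}$ be the counting function of the sector $(e^{-j}\ell_1,e^j\ell_2)$, and put
\[
R_z(n)=\frac1{\sigma(d_z)}\sum_{j=2}^{U+1}\rho_{z,j}(m_z+rn),\qquad R(n)=\sum_{z\in\cZ}R_z(n).
\]
These sectors have height at most $Z^3$. By \eqref{fibre}, $R(n)=0$ whenever $a_n\in\cE$.

In the following definitions, in Lemma \ref{markoff}, and in Sections \ref{variance} and \ref{small}, all moduli $q$, primes $p$ and denominators of $\theta$ are coprime to $r$, and hence to $6$. Write $G_z=G_{F_z,m_z}$. Then $G_z(\theta;\phi)$ is the mean over $x,y$ of $\phi(n)e(\theta n)$ at $n=\varsigma\bar k(M(x,y,z)-b)$. This description makes sense for all $z\in\Z$ and is periodic in $z$. Put $G(\theta;\phi)=\EE_zG_z(\theta;\phi)$ and $G(\theta)=G(\theta;1)$, and define
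\[
t_n(q)=\sums_{c\bmod q}G(c/q)e_q(-cn),\qquad s_n(P)=\sum_{q\le P}t_n(q).
\]
The function $t_n$ is real and multiplicative, and
\begin{equation}\label{density}
\sum_{q'\mid q}t_n(q')=q^{-2}\#\{(x,y,z)\bmod q:M(x,y,z)\equiv a_n\}.
\end{equation}
Finally, put
\[
\alpha_p(n)=1+t_n(p)-4p^{-2},\qquad\Omega(n)=\prod_{p\le y_0}\alpha_p(n)^{-2},
\]
and
\[
\Var=\sum_{n\in\Z}w(n/N)^2\,\Omega(n)\big(R(n)-\lambda s_n(P)\big)^2 .
\]

\subsection{Local densities}

\begin{lemma}\label{markoff}
We have $|t_n(p)|\le5/p$ and $|t_n(p^\nu)|\le5p^{-\nu/2}$. For $\nu\ge1$ and $Y\ge1$,
\[
\sum_{j\le\nu}t_n(p^j)\ge\alpha_p(n)\ge1-\frac4p-\frac3{p^2}>0,\qquad \sum_{q>Y}\ \sums_{c\bmod q}|G(c/q)|^2\ll Y^{-3/4}.
\]
\end{lemma}

\begin{proof}
Counting points on the conics $z=\text{const}$ shows that $M\equiv a\pmod p$ has
\[
p^2+p\Big(3+\Big(\frac ap\Big)\Big)\Big(\frac{a-4}p\Big)+1
\]
solutions. This gives the bounds for $t_n(p)$ and $\alpha_p(n)$. Its Fourier transform in $a$ consists of a Gauss sum and a Kloosterman sum, so $|G(c/p)|\le5p^{-3/2}$. The critical points of $M$ modulo $p$ are the origin and the four points $(\pm2,\pm2,\pm2)$ with $xyz=8$. The Hessian determinants there are $8$ and $-32$. Hence $p$-adic stationary phase gives $|G(c/p^\nu)|\le5p^{-3\nu/2}$ for $\nu\ge2$ as well. Thus $|G(c/q)|\le5^{\omega(q)}q^{-3/2}$, which gives the bound for $t_n(p^\nu)$ and the tail estimate. At most four solutions modulo $p$ are singular, and the others lift by Hensel's lemma. The remaining inequality now follows from \eqref{density}.
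\end{proof}

Let $F$ be an integral binary quadratic form with odd discriminant $d>0$. For $\xi\in\Z^2$ put $F^*(\xi)=F(\xi_2,-\xi_1)$ and
\[
\cG_q(c,\xi)=\sum_{v\bmod q}e_q(cF(v)+\xi\cdot v),\qquad C_r(m,\xi)=\sum_{\substack{v\bmod r\\F(v)\equiv m}}e_r(\xi\cdot v).
\]

\begin{lemma}\label{gauss}
Let $q,r\ge1$ be arbitrary.
\begin{enumerate}
\item There are a set $\Xi_q\subset\Z^2$ and a map $n_q:\Xi_q\to\Z/q\Z$, with $dn_q(\xi)\equiv F^*(\xi)$, such that
\[
\cG_q(c,\xi)=\one_{\Xi_q}(\xi)\,\cG_q(c,0)\,e_q(\bar c\,n_q(\xi))
\]
whenever $(c,q)=1$. Here $|\cG_q(c,0)|\le qd^{1/2}$, and $|\cG_q(c,0)|\le q(q,d)^{1/2}$ if $F$ is primitive.
\item If $(cd,q)=1$, then $\cG_q(c,\xi)=\chi_d(q)\,q\,e_q(\ol{cd}F^*(\xi))$.
\item If $(dm,r)=1$, then
\[
C_r(m,\xi)=\sum_{gs=r,\ g\mid\xi}gs^{1/2}\chi_d(s)\Kl_s\big(-m\bar dF^*(\xi/g)\big).
\]
In particular $C_r(m,0)=r\sigma(d)$ and $C_r(m,\xi)\ll r^{1/2+\eta}(r,\xi)^{1/2}$.
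\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf H$ be the Hessian of $F$, and let $\Xi_q$ consist of the $\xi$ with $\xi\equiv\mathsf Hu\pmod q$ for some $u$. For such $\xi$, completing the square gives the formula in (1) with $n_q(\xi)=-F(u)$, and we have $F^*(\mathsf Hu)=-dF(u)$. The kernel of $\mathsf H$ modulo $q$ has order dividing $d$, and equal to $(q,d)$ if $F$ is primitive. As $d$ is odd, $F$ vanishes modulo $q$ on this kernel. Translating $v$ by the kernel shows that $\cG_q(c,\xi)=0$ for $\xi\notin\Xi_q$. Squaring gives the bounds in (1). Part (2) follows from the classical value $\cG_q(c,0)=\chi_d(q)q$.

For (3), write $C_r(m,\xi)=r^{-1}\sum_{c\bmod r}e_r(-cm)\cG_r(c,\xi)$, sort by $g=(c,r)$, and apply (2) modulo $s=r/g$. The last estimate follows from Weil's bound.
\end{proof}

\subsection{Real densities}\label{real}
In this subsection we take any sector of height at most $B$, and any integers $m,r\ge1$ and real $N\ge1$ with
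\begin{equation}\label{data}
(dm,r)=1,\qquad 4rN\le m\le2A .
\end{equation}
Let $v(u)$ be the point with $\ell_1=e^u$ and $\ell_2=e^{-u}$, and put $J(\zeta)=\int\psi(u)e(-\zeta\cdot v(u))\,du$. Thus $J(0)=1$.

\begin{lemma}\label{phase}
For $\xi\in\Z^2\setminus\{0\}$ and $\Lambda>0$ we have
\[
J(\Lambda\xi)=e\big(\pm2\Lambda|F^*(\xi)/d|^{1/2}\big)V_\xi(\Lambda),\qquad\Lambda^jV_\xi^{(j)}(\Lambda)\ll_jB^{1/2}(\Lambda|\xi|)^{-1/2},
\]
with a sign independent of $\Lambda$. If $0<|\xi|,|\xi'|\le X$, $1\le L\le A^C$ and $0<Y\le m/4$, then
\[
\int w\Big(\frac{t-m}Y\Big)^2J(\sqrt t\,\xi/L)\ol{J(\sqrt t\,\xi'/L)}\,dt
\]
is negligible unless $\big||F^*(\xi)|-|F^*(\xi')|\big|\lesssim XL\sqrt m/Y$.
\end{lemma}

\begin{proof}
Write $\xi\cdot v=\zeta_1\ell_1(v)+\zeta_2\ell_2(v)$. Then $\zeta_1\zeta_2=-F^*(\xi)/d$ and $|\zeta|\gg|\xi|/B$, and the phase is $-\Lambda(\zeta_1e^u+\zeta_2e^{-u})$. The first assertion is trivial for $\Lambda|\zeta|\le1$. Suppose that $\zeta_1\zeta_2>0$ and that $u_0=\frac12\log(\zeta_2/\zeta_1)$ lies in $[-3,3]$. In the variable $x=2\sinh\frac{u-u_0}2$ the phase is $\pm\Lambda\sqrt{\zeta_1\zeta_2}(2+x^2)$, and the assertion is the usual estimate for a Fresnel integral. Otherwise the derivative of the phase is $\gg\Lambda|\zeta|$ on $[-1,1]$, and integration by parts gives the assertion with either sign. The second assertion follows from the first on integrating by parts in $\sqrt t$.
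\end{proof}

Put $n_v=(F(v)-m)/r$. In the coordinates $v=\sqrt t\,v(u)$ we have $dv=d^{-1/2}dt\,du$, so
\begin{equation}\label{integral}
\begin{split}
I(\beta,\zeta)&:=\int_{\RR^2}\Psi(v)w(n_v/N)e(\beta n_v-\zeta\cdot v)\,dv\\
&=\frac r{\sqrt d}\int w(t/N)e(\beta t)J(\sqrt{m+rt}\,\zeta)\,dt .
\end{split}
\end{equation}
Let $\Pi$ be a bounded function on $\Z^2$ with period $L\le A^C$, and put $\widehat\Pi(\xi)=\EE_v\Pi(v)e_L(\xi\cdot v)$. Poisson summation gives
\begin{equation}\label{poisson}
\sum_{v\in\Z^2}\Pi(v)\Psi(v)w(n_v/N)e(\beta n_v)=\sum_{\xi\in\Z^2}\widehat\Pi(\xi)I(\beta,\xi/L).
\end{equation}
The $j$th derivatives of $\Psi(v)w(n_v/N)e(\beta n_v)$ are $\ll_j(B^C\sqrt m(N^{-1}+|\beta|)/r)^j$. Hence the terms with
\begin{equation}\label{cut}
|\xi|>B^CA^\eta L\sqrt m\,(N^{-1}+|\beta|)/r
\end{equation}
have a negligible sum.

\begin{proposition}\label{first}
If $\phi$ is a test function of period $W\le B$, then
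\[
\sum_nw(n/N)\phi(n)\rho(m+rn)=\frac{\sigma(d)N}{\sqrt d}G_{F,m}(0;\phi)\int w+E,\qquad E\lesssim(m/N)^{1/2},
\]
and likewise with $w^2$ in place of $w$. Moreover, for real $x$ define $E(x)$ by
\[
\sum_{t\in\Z}w\Big(\frac{t-x}N\Big)\rho(t)=\frac N{\sqrt d}\int w+E(x).
\]
Then $\int_{m_0}^{2m_0}|E(x)|^2dx\lesssim m_0N$ whenever $4N\le m_0\le A/2$.
\end{proposition}

\begin{proof}
Apply \eqref{poisson} with $\beta=0$, $\Pi(v)=\one_{n_v\in\Z}\,\phi(n_v)$ and $L=rW$. The term $\xi=0$ is the main term. By \eqref{cut} and Lemmas \ref{gauss} and \ref{phase}, the other terms contribute
\[
\lesssim\sum_{0<|\xi|\lesssim\sqrt m/N}\frac{(r,\xi)^{1/2}}{r^{3/2}}\cdot rN\Big(\frac r{\sqrt m\,|\xi|}\Big)^{1/2}\lesssim(m/N)^{1/2}.
\]
For the mean square take $r=L=1$. By \eqref{integral}, \eqref{cut} and Cauchy--Schwarz, it is bounded by a negligible term plus
\[
CN^2\int_{m_0/2}^{3m_0}\Big|\sum_{0<|\xi|\le X}J(\sqrt t\,\xi)\Big|^2dt,\qquad X\lesssim\sqrt{m_0}/N .
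\]
After a smooth majorant is inserted, Lemma \ref{phase} shows that each $\xi$ has a non-negligible inner product with $\lesssim1$ vectors $\xi'$. This gives the bound $\lesssim N^2\sqrt{m_0}\sum_\xi|\xi|^{-1}\lesssim m_0N$.
\end{proof}

\section{Variance analysis}\label{variance}

We return to the setting of \S\ref{setup}.

\begin{theorem}\label{varthm}
We have $\Var\ll\lambda N$.
\end{theorem}

\subsection{Estimating the three sums}
Let $\phi$ be a test function of period $W\le W_0$. Write $w_n=w(n/N)^2$ and $N_w=N\int w^2$. Then
\[
\sum_nw_n\phi(n)\Big((R(n)-\lambda s_n(P))^2-\sum_{z\in\cZ}R_z(n)^2\Big)=\Sigma_1-2\Sigma_2+\Sigma_3,
\]
where
\begin{gather*}
\Sigma_1=\sum_{z_1\ne z_2}\sum_nw_n\phi(n)R_{z_1}(n)R_{z_2}(n),\\
\Sigma_2=\lambda\sum_nw_n\phi(n)R(n)s_n(P),\qquad\Sigma_3=\lambda^2\sum_nw_n\phi(n)s_n(P)^2 .
\end{gather*}
Let $\theta$ run over the at most $P^2$ fractions modulo $1$ with denominator at most $P$. Then $s_n(P)=\sum_\theta\ol{G(\theta)}e(\theta n)$. Put $\mathcal M=\sum_\theta G(\theta;\phi)\ol{G(\theta)}$.

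\begin{proposition}\label{three}
Each of $\Sigma_1,\Sigma_2,\Sigma_3$ equals $N_w\lambda^2\mathcal M+O(NZ^{-1/60})$.
\end{proposition}

\begin{proof}
By Poisson summation, $\Sigma_3=N_w\lambda^2\,\EE_n\phi(n)s_n(P)^2+O(1)$. Expanding $\phi$ in additive characters shows that $\mathcal M=\EE_n\phi(n)s_n(P)s_n(PW)$. By Cauchy--Schwarz and Lemma \ref{markoff}, the two means differ by $O(P^{-3/8})$. This settles $\Sigma_3$.

By Lemma \ref{setZ}(3),
\begin{equation}\label{avz}
\sum_{z\in\cZ}\nu_zG_z(\theta;\phi)=\lambda G(\theta;\phi)+O(Z^{-1/2}).
\end{equation}
Proposition \ref{first}, applied to the test function $\phi(n)e(\theta n)$, therefore gives
\begin{equation}\label{meanR}
\sum_nw_n\phi(n)e(\theta n)R(n)=N_w\lambda G(\theta;\phi)+O(NZ^{-1/2}).
\end{equation}
Summing over $\theta$ settles $\Sigma_2$.

By Theorem \ref{conv},
\[
\Sigma_1=N_w\sum_{z_1\ne z_2}\nu_{z_1}\nu_{z_2}\sum_{q\le N^{1/5}}\mathfrak A(q)+O(N/Z),\qquad\mathfrak A(q)=\sums_{c\bmod q}G_{z_1}(c/q;\phi)\ol{G_{z_2}(c/q;1)} .
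\]
In the range $q\le P$ we restore the terms $z_1=z_2$, at a cost of $O(NA^\eta P^2/Z)$, and apply \eqref{avz}. This gives the main term.

For $q>P$, write $d_i=d_{z_i}$, $h=m_{z_1}-m_{z_2}\ne0$ and $q=q_0q_1$, with $q_0\mid(Wd_1d_2)^\infty$ and $(q_1,Wd_1d_2)=1$. Expanding $\phi$ in characters and using Lemma \ref{gauss}(1), we get $|G_{z_1}(c_0/q_0;\phi)|\le W^3(q_0,d_1)^{1/2}/q_0$ for $(c_0,q_0)=1$. By Lemma \ref{gauss}(2), the sum modulo $q_1$ is $\pm q_1^{-2}$ times a Ramanujan sum. Since $(q_0,d_1)(q_0,d_2)\le q_0(d_1,d_2)$, we obtain
\[
|\mathfrak A(q)|\le W^3(d_1,d_2)^{1/2}\frac{(q_1,h)}{q_0^{1/2}q_1^2},\qquad\sum_{P<q\le A}|\mathfrak A(q)|\ll A^\eta W^3(d_1,d_2)^{1/2}P^{-1/2}.
\]
For $g\mid d_1$, the $z_2$ with $g\mid d_2$ exceed $g^{1/2}$ and lie in $O(A^\eta)$ classes modulo $g$. Hence $\sum\nu_{z_1}\nu_{z_2}(d_1,d_2)^{1/2}\ll A^\eta$, and the terms $q>P$ contribute $O(NA^\eta Z^{-1/50})$.
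\end{proof}

It remains to handle $\sum_zR_z(n)^2$. Let $\mathcal D(n)$ be the number of triples $(z,v,v')$ such that $z\in\cZ$ and $v\ne v'$ are both counted by $R_z(n)$. Since $\sigma(d_z)\gg1$,
\begin{equation}\label{diagonal}
\sum_{z\in\cZ}R_z(n)^2\ll R(n)+\mathcal D(n).
\end{equation}
Such coincidences come from ambiguous classes of forms; compare \cite{BG}.

\begin{lemma}\label{collisions}
We have $\sum_{|n|\le2N}\mathcal D(n)\ll NZ^{-1/3}$.
\end{lemma}

\begin{proof}
Fix $z$, and put $d=d_z$ and $t=m_z+rn$. Write the two points as $\sqrt t\,v(u)$ and $\sqrt t\,v(u')$ with respect to \eqref{ells}, where we may assume $1\le u'<u\le\frac14\log Z$. Both $\tilde x=\sqrt t(e^u+\varsigma e^{-u})$ and $\sqrt d\,y=\sqrt t(e^u-\varsigma e^{-u})$ are positive and increasing in $u$, and $\tilde x^2-\tilde x'^2=d(y^2-y'^2)$. So there are positive integers with $d=e_1e_2$ and
\[
\tilde x-\tilde x'=e_1f_1g_1,\quad\tilde x+\tilde x'=e_2f_2g_2,\quad y-y'=f_1g_2,\quad y+y'=f_2g_1 .
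\]
Put $f_\pm=\sqrt{e_1}f_1\pm\sqrt{e_2}f_2$ and $h_f=|f_+f_-|\in\Z$, and define $g_\pm$ and $h_g$ in the same way. Multiplying out gives
\[
f_+g_+=4\sqrt t\,e^u,\qquad|f_-g_-|=4\sqrt t\,e^{-u},\qquad|f_-|g_+=4\sqrt t\,e^{u'} .
\]
Hence $h_fh_g=16t$, and both $f_+/|f_-|$ and $g_+/|g_-|$ lie in $[1,Z^{1/2}]$. We count all $(e_1,e_2,f,g)$ with these two properties. By symmetry we may assume $h_f\le h_g$, so that $h_f\ll\sqrt A$. We have
\begin{equation}\label{hf}
h_f\ge Z^{-1/2}f_+^2\ge Z^{-1/2}zf_1f_2\ge f_1f_2 .
\end{equation}

Fix $e_1,e_2,f$, and let $h\ge h_f/16$ be the odd part of $h_f$. As $d\equiv5\pmod8$, the form $F'(X,Y)=e_1X^2+e_1XY+\frac14(e_1-e_2)Y^2$ has odd integer coefficients. It has discriminant $d$, and $F'(g_1-g_2,2g_2)=g_+g_-$. Dividing $(g_1-g_2,2g_2)$ by $1$, $2$ or $4$ gives an integer point at which $|F'|$ is odd, and hence equal to $t/h$. All such points are counted with total weight $1$ by $O(\log Z)$ sectors of height $Z^C$ belonging to $\pm F'$. The possible values $t/h$ have size $\asymp A/h$ and lie in one reduced class modulo $r$, within $4rN/h$ of each other. By Proposition \ref{first}, the number of $g$ is therefore
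\[
\ll A^\eta N/(hz)+Z^CT^{1/2}.
\]
By \eqref{hf}, the first term sums over $e_1,e_2,f$ to $O(A^\eta NZ^{1/2}z^{-2})$, and then over $z$ to $O(A^\eta NZ^{-1/2})$. The second term sums to $O(Z^CA^{1/2}T^{1/2})$. In case (a) of \eqref{cases} this is $O(Z^CNA^{-3\eps/2})$, and we are done.

In case (b) we use this argument for $h\le A^{2/5}$, where the second term sums to $O(Z^CA^{2/5}T^{1/2})=O(A^{3/5})$. Now let $H<h\le2H$ with $A^{2/5}\le H\ll A^{1/2}$, and put $N'=4rN/H\asymp N/H$. If $|x-m_z/h|\le N'/2$, then each sector contributes $\ll N'/\sqrt d+|E(x)|$, where $E(x)$ is formed with $N'$ in place of $N$. The first term is as before. We average the second over $x$ and then sum over $f$. Each $h$ arises from $O(A^\eta)$ pairs $f$, and each $x$ occurs for $O(HN/A)$ values of $h$. By Proposition \ref{first} and Cauchy--Schwarz, the total is
\[
\ll Z^C\frac{HN}{AN'}\cdot\frac AH\sqrt{N'}\ll Z^C(HN)^{1/2}\ll Z^CA^{1/4}N^{1/2}\ll N/Z.\qedhere
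\]
\end{proof}

\subsection{Proof of Theorem \ref{varthm}}
Put $g_p(n)=\alpha_p(n)^{-2}-1=-2t_n(p)+O(p^{-2})$. Then $\Omega=\sum_Wg_W$, where $g_W=\prod_{p\mid W}g_p$ and $W$ runs over the squarefree products of primes $p\le y_0$. By Lemma \ref{markoff} and Rankin's trick,
\[
\sum_W\|g_W\|_\infty\ll(\log y_0)^C,\qquad\sum_{W>W_0}\|g_W\|_\infty\ll W_0^{-1/\log y_0}(\log y_0)^C=o(1).
\]
Hence $0\le\Omega\le\Omega_1\ll\log A$, where $\Omega_1=1+\sum_{W\le W_0}g_W$. We replace $\Omega$ by $\Omega_1$ and apply Proposition \ref{three} to each term. Using \eqref{diagonal}, Lemma \ref{collisions} and \eqref{meanR}, we get
\[
\Var\ll N+\sum_nw_n\Omega_1(n)R(n)\ll N+\lambda N\Big(1+\sum_W|G(0;g_W)|\Big).
\]
By \eqref{density}, $G(0;g_W)=\prod_{p\mid W}\EE_n\,g_p(n)(1+t_n(p))$. Each factor is $O(p^{-2})$, since $\EE_nt_n(p)=0$. So the sum over $W$ is bounded, and the theorem follows because $\lambda\gg1$. \qed

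\section{A small value estimate}\label{small}

\begin{theorem}\label{smallthm}
We have $\Omega(n)s_n(P)^2\ge1/4$ for all but $O(N(\log A)^{-2})$ integers $n$ with $|n|\le N$.
\end{theorem}

\begin{proof}
Let $\mathfrak Q$ be the least common multiple of the integers up to $y_0$ that are coprime to $r$, and put $\mathfrak S_n=\sum_{q\mid\mathfrak Q}t_n(q)$. By Lemma \ref{markoff},
\[
\mathfrak S_n\ge\Omega(n)^{-1/2}\gg(\log y_0)^{-4}.
\]
Every prime power dividing $\mathfrak Q$ is at most $y_0$, so Rankin's trick gives
\[
\sum_{q\mid\mathfrak Q,\ q>P}|t_n(q)|\le P^{-1/\log y_0}\prod_{p\le y_0}\Big(1+e\sum_{\nu\ge1}|t_n(p^\nu)|\Big)\ll\frac1{\log A}.
\]
Any $q\nmid\mathfrak Q$ exceeds $y_0$. By Poisson summation and Lemma \ref{markoff},
\[
\sum_nw(n/N)^2\Big|\sum_{q\le P,\ q\nmid\mathfrak Q}t_n(q)\Big|^2\ll Ny_0^{-3/4}=N(\log A)^{-3}.
\]
Hence $s_n(P)\ge\mathfrak S_n/2$ with $O(N(\log y_0)^8(\log A)^{-3})$ exceptions.
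\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

First keep the setting of \S\ref{setup}. Suppose that $|n|\le N$, that $a_n\in\cE$, and that $n$ is not an exception in Theorem \ref{smallthm}. Then $n$ contributes at least $\lambda^2/4$ to $\Var$. Theorem \ref{varthm} and Lemma \ref{setZ}(2) give
\begin{equation}\label{piece}
\#\{|n|\le N:a_n\in\cE\}\ll\frac N\lambda+\frac N{(\log A)^2}\ll\Big(\frac k{\varphi(k)}\Big)^4\frac N{(\log A)^2}.
\end{equation}

Now let $A$, $\cP$ and $k$ be as in Theorem \ref{main}, with $\delta=\gamma_0/2$. We may assume that $A$ is large. Put $k'=864k$. Take $N=A^{2/3+\eps/2}$ in case (a) and $N=A^{2/3-\gamma_0}$ in case (b). There are $O(N)$ elements $a\in\cP$ with $|a|<100k'N$, and we may discard them. The other admissible elements are covered by $O(\#\cP/N)$ sets $\{b+k'n:|n|\le N\}$, with $b$ admissible and $100k'N\le|b|\le A$. To each of these we apply \eqref{piece}, with $|b|,k',\eps/2$ in place of $A,k,\eps$. Since $\log|b|\asymp\log A$ and $k'/\varphi(k')\le3k/\varphi(k)$, the theorem follows. \qed

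\appendix

\section{The Kloosterman circle method in short progressions}\label{app}

The only earlier results used here are Lemma \ref{gauss} and those of \S\ref{real}.

\begin{theorem}\label{conv}
There is an absolute constant $\gamma_0\in(0,10^{-3})$, and for each $\eps>0$ there is $\gamma\in(0,\gamma_0]$, such that the following holds. For $i=1,2$ take a sector of height at most $A^\gamma$, with form $F_i$, discriminant $d_i$ and counting function $\rho_i$. Let $d_i,m_i,r,N$ satisfy \eqref{data}, with $m_i\ge A/300$ and $0<|m_1-m_2|\le A^\gamma$. Let $\phi$ be a test function of period $W\le A^\gamma$. Suppose that
\[
\textup{(a)}\quad N\ge A^{2/3+\eps}\qquad\text{or}\qquad\textup{(b)}\quad r\le864,\ \ N\ge A^{2/3-\gamma_0}.
\]
Then
\begin{multline*}
\sum_nw(n/N)^2\phi(n)\rho_1(m_1+rn)\rho_2(m_2+rn)\\
=\frac{\sigma(d_1)\sigma(d_2)N\int w^2}{\sqrt{d_1d_2}}\sum_{\substack{q\le N^{1/5}\\(q,r)=1}}\ \sums_{c\bmod q}G_{F_1,m_1}(c/q;\phi)\ol{G_{F_2,m_2}(c/q;1)}+O(NA^{-\gamma}).
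\end{multline*}
\end{theorem}

\subsection{A fourth moment}

\begin{lemma}\label{finite}
If $(\mu,s)=1$ and $k\in\Z$, then for all complex numbers $c_n$,
\[
\sums_{t\bmod s}\Big|\sum_{n\bmod s}c_n\Kl_s(\mu t^2n)\Kl_s(\mu t^2(n+k))\Big|^2\le C^{\omega(s)}s\,(k,s)\sum_n|c_n|^2 .
\]
\end{lemma}

\begin{proof}
By twisted multiplicativity, the matrix is a tensor product over the prime powers exactly dividing $s$. So let $s=p^\nu$. After rescaling $n$ and $k$ we may take $\mu=1$. If $s<2^8$, or if $s=p$ divides $k$, the claim follows from $\Kl_s\ll1$.

Let $s=p\nmid k$, and put $\hat c(j)=\sum_nc_ne_p(jn)$. For $x\ne0$,
\[
p\sum_nc_n\Kl_p(xn)\Kl_p(x(n+k))=\sum_{u,u'\ne0}\hat c(u+u')e_p\big(ku'+x(\bar u+\bar u')\big).
\]
When $j=u+u'\ne0$, write $u'=jy$. The right side becomes
\[
-\hat c(0)+\sum_{l\ne0}f(l)e_p(x\bar l),\qquad f(l)=\sum_{\substack{j\ne0,\ y\bmod p\\jy(1-y)=l}}\hat c(j)e_p(kjy).
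\]
We have $\hat f(0)=0$, because $p\nmid k$. For $a\ne0$, evaluating the Gauss sum in $y$ gives
\[
|\hat f(a)|=p^{1/2}\Big|\sum_j\Big(\frac jp\Big)\hat c(j)e_p\big(j(a+k)^2\ol{4a}\big)\Big| .
\]
The map $a\mapsto(a+k)^2\ol{4a}$ is at most two-to-one, so Parseval's identity gives $\sum_l|f(l)|^2\le2p^2\sum|c_n|^2$. Parseval's identity in $x$ now proves the claim, since $t\mapsto x=t^2$ is also at most two-to-one.

Let $\nu\ge2$ and $s\ge2^8$. By Sali\'e's evaluation, $S(1,n;s)=0$ unless $n$ is the square of a unit, and
\[
S(1,y^2;s)=\sum_\pm\mathfrak g(\pm y)e_s(\pm2y),\qquad\mathfrak g(y)=\sum_{x\bmod s}e_s(yx^2),
\]
for units $y$. Indeed, in $\sum^*_ue_s(y(u+\bar u))$ only the classes $u\equiv\pm1$ modulo $p$ (modulo $8$ if $p=2$) contribute, and there $x=(u\mp1)/\sqrt{\pm u}$ turns $u+\bar u$ into $\pm(2+x^2)$. Restrict $t$ to one of the at most four square classes, so that $\mathfrak g(\pm ty)$ does not depend on $t$. The inner sum in the lemma then splits into four sums $\sum_nc_n'e_s(2t(y_n+y_n'))$, with $|c_n'|\le2|c_n|$, $y_n^2\equiv n$ and $y_n'^2\equiv n+k$. If $y_n+y_n'\equiv a$, then $a(a-2y_n)\equiv k$, which leaves at most $2(k,s)$ values of $n$. Parseval's identity in $t$ finishes the proof.
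\end{proof}

\begin{lemma}\label{fourth}
Take a sector of height at most $B$. Suppose that $s\le Y\le A$, $1\le T\lesssim Y$, $X\lesssim T^{1/2}$ and $YT^{1/2}\lesssim\Lambda\lesssim YT^{1/2}$. Let $(\mu,s)=1$ and $|u_\xi|\le1$. Then
\[
\sum_{\substack{Y<q\le2Y\\(q,s)=1}}\int_0^1\Big|\sum_{0<|\xi|\le X}u_\xi\Kl_s(\mu\bar q^2F^*(\xi))\,J\Big(\frac{\Lambda\xi}{sq}\Big)e(xF^*(\xi))\Big|^4dx\lesssim s^2Y .
\]
\end{lemma}

\begin{proof}
We may fix the sign of $F^*(\xi)$ and the sign in Lemma \ref{phase}, and restrict $n=|F^*(\xi)|$ to $[K,2K)$ with $1\le K\lesssim T$. Collect the $\xi$ with the same $n$. Up to the signs of $\mu$ and $x$, the sum becomes $s^{1/2}(TK)^{-1/4}E_q(x)$, where
\[
E_q(x)=\sum_{K\le n<2K}V_n(q)\Kl_s(\mu\bar q^2n)\,e\Big(\pm\Phi\sqrt{\frac nK}\,\frac Yq+nx\Big),\qquad\Phi=\frac{2\Lambda\sqrt{K/d}}{sY}.
\]
Here $V_n^{(j)}(y)\ll_jB^CA^\eta Y^{-j}$ for $y\asymp Y$, and $K\lesssim s\Phi\lesssim Y$. It suffices to show that $\sum_q\|E_q\|_4^4\lesssim YK^2$.

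By Parseval's identity, $\|E_q\|_4^4=\sum_{|k|<K}|f_k(q,q)|^2$, where
\[
f_k(t,y)=\sum_n\Kl_s(\mu\bar t^2n)\Kl_s(\mu\bar t^2(n+k))V_{n+k}(y)\ol{V_n(y)}\,e(\pm\omega_nY/y)
\]
and $\omega_n=\Phi K^{-1/2}(\sqrt{n+k}-\sqrt n)$. The term $k=0$ is acceptable by Weil's bound. By symmetry we may take $k>0$. Sobolev's inequality on the intervals $[q,q+s/2]$ gives
\[
\sum_q|f_k(q,q)|^2\ll\frac1s\sums_{t\bmod s}\int_Y^{3Y}\big(|f_k(t,y)|^2+|s\,\partial_yf_k(t,y)|^2\big)dy .
\]
As $s(1+\Phi)\lesssim Y$, the sum $s\,\partial_yf_k$ has the same shape as $f_k$, so we consider only $f_k$.

We have $|\omega_n-\omega_{n'}|\gg\Phi k|n-n'|/K^2$. Cut the range of $n$ into blocks of length $\ell=\lceil A^\eta K^2/(\Phi k)\rceil$. With a smooth majorant for the range of $y$, non-adjacent blocks have negligible inner product. So we may treat the blocks separately and add the results. Each block splits into at most $1+\ell/s\lesssim K/k$ pieces of length at most $s$. For fixed $y$ we apply Cauchy--Schwarz over the pieces and Lemma \ref{finite} to each piece. This gives $\sum_q|f_k(q,q)|^2\lesssim YK^2(k,s)/k$, and summing over $k$ completes the proof.
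\end{proof}

\subsection{Kloosterman fractions at neighbouring points}
For integers $D\ge1$ and $h\ne0$, put
\[
\sK(q,y)=\one_{(q,Dy)=1}\,e_q(h\ol{Dy}).
\]
The next lemma is needed only in case (b). Its proof combines Tur\'an's variance argument with the $q$-analogue of van der Corput's method, as in \cite{GR}.

\begin{lemma}\label{fractions}
There is an absolute constant $c_*>0$ with the following property. Let $Y$ be large, and let $D$, $|h|$ and the coordinates of $\be_1,\dots,\be_4\in\Z^2$ be at most $Y^{c_*}$ in size. Suppose that $\{\be_1,\be_3\}\ne\{\be_2,\be_4\}$ as multisets, and put
\[
\Delta(v)=\ol{\sK(v+\be_1)}\,\sK(v+\be_2)\,\ol{\sK(v+\be_3)}\,\sK(v+\be_4).
\]
Then
\[
\sum_{Y/2\le q\le5Y}\max_I\Big|\sum_{y\in I}\Delta(q,y)\Big|\ll Y^{2-c_*},
\]
where $I$ runs over the subintervals of $[Y/2,5Y]$.
\end{lemma}

\begin{proof}
Put $\cB=[Y/2,5Y]^2\cap\Z^2$, $P=Y^{1/100}$ and $L=\lfloor P^{1/10}\rfloor$, and assume $c_*\le10^{-4}$. Replace $y$ by $y+l$, average over $1\le l\le L$, and apply Cauchy--Schwarz. It then suffices to save a fixed power of $Y$ in
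\[
\sum_{v\in\cB}\Delta(v+(0,l))\ol{\Delta(v+(0,l'))}=\sum_{(q,y)\in\cB}\ \prod_{i=1}^{n}\sK(q+t_i,y+s_i)^{a_i}\qquad(l\ne l').
\]
Here we have collected equal points, so $n\le8$, the points $(t_i,s_i)$ are distinct and $O(L)$, and $|a_i|\le8$. The power $\sK^a$ means $\sK$ with $ah$ in place of $h$. Since the group ring of $\Z^2$ over $\Z$ has no zero divisors, some $a_i$ is non-zero, say $a_1$.

We first change coordinates so that the moduli factor. For $1\le j\le L$ put $q_i=q+t_i+jD(y+s_i)$. The reciprocity law $\ol{Dy}/q+\bar q/(Dy)\equiv1/(qDy)\pmod1$ gives
\begin{equation}\label{shear}
\sK(q+t_i,y+s_i)=\sK(q_i,y+s_i)+O(LY^{-2}).
\end{equation}
After $O(1)$ values of $j$ are discarded, $0<|q_i-q_{i'}|<P$ for $i\ne i'$. Let $\Omega_j(q,y)\ll1$ be the number of tuples of primes $p_1,\dots,p_n\in[P,2P]$ with $p_i\mid q_i$. These primes are necessarily distinct. The mean of $\Omega_j$ on $\cB$ is $\mu+O(Y^{-1/2})$, where $\mu\gg(\log Y)^{-8}$ is the sum of $1/(p_1\cdots p_n)$ over tuples of distinct primes in $[P,2P]$. For $j\ne j'$, the forms $q+jDy$ and $q+j'Dy$ are independent modulo each of these primes. So the mean of $\Omega_j\Omega_{j'}$ is $\mu^2+O(Y^{-1/2})$. Hence the average of $\Omega_j/\mu$ over $j$ differs from $1$ by $O(\mu^{-1}L^{-1/2})$ in root mean square. It therefore suffices to save a fixed power of $Y$ with a weight $\Omega_j$ inserted.

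Fix $j$ and use \eqref{shear}. The number $q'=q+jDy$ takes $O(L^2Y)$ values, and it determines the $q_i$ and $\Omega_j$. For given $q'$, the variable $y$ runs over an interval $I$, and these intervals have total length $O(Y^2)$. Discard the $O(Y^2/P)$ points at which some $q_i$ is divisible by the square of a prime in $[P,2P]$. For a remaining $q'$ with $\Omega_j\ne0$, choose the primes $p_i$ and put $p=p_1$. By the Chinese remainder theorem, the summand is $f_0(y)f_1(y)\cdots f_{2n-1}(y)$, where
\[
f_0(y)=\one_{p\nmid y+s_1}\,e_p\big(a\,\ol{(y+s_1)}\big),\qquad p\nmid a,
\]
and each other $f_i$ is bounded by $1$ and has a period $m_i\ll L^2Y/P$ coprime to $p$.

Replace $y$ by $y+\sum_il_im_i$ and average over $1\le l_i\le P^{1/2}$. This costs $O(L^2YP^{-1/2})$. As $f_i$ is independent of $l_i$, we can remove $f_1,\dots,f_{2n-1}$ by $2n-1$ applications of Cauchy--Schwarz. So the $2^{2n-1}$th power of the absolute value of the average is at most
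\[
\EE_{l^{(0)},l^{(1)}}\prod_{\omega\in\{0,1\}^{2n-1}}f_0^{(\omega)}\Big(y+\sum_il_i^{(\omega_i)}m_i\Big),
\]
where $f_0^{(\omega)}$ is $f_0$ or $\ol{f_0}$ according to the parity of $\sum\omega_i$. Outside a proportion $O(P^{-1/2})$ of the terms, all $h_i=(l_i^{(1)}-l_i^{(0)})m_i$ are non-zero modulo $p$. The phase is then a rational function of $y$ whose residues are $a$ times the coefficients of $\prod_i(1-X^{h_i})$ in $\mathbb F_p[X]/(X^p-1)$. This product vanishes to order $2n-1<p$ at $X=1$, so the rational function is not constant. By Weil's bound, the last display has mean $O(P^{-1/2})$ over $y$ modulo $p$. By H\"older's inequality, the sum over $y\in I$ is
\[
\ll(|I|+P)P^{-2^{-16}}+L^2YP^{-1/2}.
\]
Summing over $q'$ gives $O(Y^2P^{-2^{-16}})$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}
Take $B=A^\gamma$ in case (a) and $B=A^{\gamma_0}$ in case (b). Put $T=A/N$ and $Q=\lfloor\sqrt N\rfloor$. In both cases $T\lesssim Q$, and in case (a) we have $T\ll QA^{-3\eps/2}$. Let $H$ be a small power of $A$, to be chosen at the end, with $H^2T\le Q$ in case (a). Put $\phi_1=\phi$, $\phi_2=1$ and
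\[
S_i(\alpha)=\sum_nw(n/N)\phi_i(n)\rho_i(m_i+rn)e(n\alpha).
\]
By the Farey dissection of order $Q$ \cite[\S20.3]{IK}, the sum in the theorem is
\begin{equation}\label{farey}
\int_0^1S_1\ol{S_2}=\sum_{q\le Q}\int_{|\beta|\le1/(qQ)}\sum_{c\in\mathcal C(q,\beta)}(S_1\ol{S_2})(c/q+\beta)\,d\beta .
\end{equation}
Here $\mathcal C(q,\beta)$ consists of the reduced classes $c$ for which $\bar c/q$ lies in a certain arc of $\RR/\Z$. It contains every reduced class if $|\beta|<1/(2qQ)$.

\medskip
\noindent\emph{Step 1: Poisson summation.}
Write $q=q_0q_1$ with $q_0\mid(rWd_1d_2)^\infty$ and $(q_1,rWd_1d_2)=1$, and write $c/q\equiv c_0/q_0+c_1/q_1\pmod 1$. Put $L_0=rWq_0$. We omit the index $i$ when we discuss a single sum. Apply \eqref{poisson} with $\Pi(v)=\one_{n_v\in\Z}\,\phi(n_v)e_q(cn_v)$ and $L=L_0q_1$. Let $S^\circ$ be the term $\xi=0$. By \eqref{cut} and Lemma \ref{gauss}(2), up to a negligible error,
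\begin{equation}\label{dual}
S(c/q+\beta)=\frac{\chi_d(q_1)}{q_1}e_{q_1}(-c_1\bar rm)\,\Theta\Big(\frac{r\,\ol{c_1dL_0^2}}{q_1}\Big),
\end{equation}
where
\[
\Theta(x)=\sum_{|\xi|\le X}\widehat{\Pi_0}(\bar q_1\xi)\,I(\beta,\xi/L)\,e(xF^*(\xi)),\qquad X\lesssim T^{1/2},
\]
and $\Pi_0(v)=\one_{n_v\in\Z}\,\phi(n_v)e_{q_0}(c_0n_v)$ has period $L_0$. Thus $\Theta$ is a trigonometric polynomial of degree $\lesssim T$ that does not depend on $c_1$.

Write $q_0=q'q''$ with $q'\mid r^\infty$ and $(q'',r)=1$, and split $c_0/q_0\equiv c'/q'+c''/q''$. Put $r'=rq'$ and $W'=Wq''$. By the Chinese remainder theorem,
\begin{equation}\label{pizero}
\widehat{\Pi_0}(\xi)=u(\xi)\,r'^{-2}\sum_{j\bmod q'}e_{q'}(c'j)\,C_{r'}(m+rj,\ol{W'}\xi),
\end{equation}
where $u(\xi)$ is a Fourier coefficient modulo $W'$ of $\phi(n_v)e_{q''}(c''n_v)$. We have $|u|\le1$. Expanding $\phi$ in characters, we also get $u\lesssim1/q''$ from Lemma \ref{gauss}(1). Lemma \ref{gauss}(3) and Parseval's identity in $c'$ give
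\begin{equation}\label{sizes}
\widehat{\Pi_0}(0)\lesssim\frac1{rq_0},\qquad\sums_{c_0\bmod q_0}|\widehat{\Pi_0}(\xi)|^2\lesssim\frac{(r',\xi)}{r^3q_0}.
\end{equation}
Moreover $S^\circ=0$ if $(q,r)>1$, and otherwise
\begin{equation}\label{zero}
S^\circ=\sigma(d)d^{-1/2}G_{F,m}(c/q;\phi)\int w(t/N)e(\beta t)\,dt .
\end{equation}

Put $D=d_1d_2L_0^2$ and $h=m_2-m_1$. Replace $c_1$ by the variable $y\equiv r\ol{Dc_1}\pmod{q_1}$, with $q_1<y\le2q_1$. By \eqref{dual}, up to a negligible error,
\begin{equation}\label{product}
S_1\ol{S_2}=\chi_{d_1}\chi_{d_2}(q_1)\,q_1^{-2}\,\sK(q_1,y)\,\Theta_1(d_2y/q_1)\ol{\Theta_2(d_1y/q_1)} .
\end{equation}
For fixed $q$ and $c_0$ we have $\bar c/q\equiv\text{const}+d_1d_2rW^2y/q_1\pmod1$. So the condition $c\in\mathcal C(q,\beta)$ confines $y$ to a union $\mathcal Y$ of $\lesssim1$ intervals. By completion and Weil's bound,
\begin{equation}\label{weil}
\sum_{y\in\mathcal Y}\sK(q_1,y)e_{q_1}(jy)\lesssim q_1^{1/2}\qquad(j\in\Z).
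\end{equation}

\medskip
\noindent\emph{Step 2: the range $q_1\le Q/H$.}
Consider $S_1^\circ\ol{S_2^\circ}$. For $q\le N^{1/5}$, the integral in \eqref{zero} is negligible when $|\beta|\ge1/(2qQ)$. By Plancherel's theorem, these $q$ give the main term. By \eqref{sizes} and \eqref{weil}, the other $q$ contribute
\[
\lesssim N\sum_{N^{1/5}<q\le Q}q_0^{-1}q_1^{-3/2}\lesssim N^{9/10}.
\]
We also have $\sum_{q\le Q}\sum^*_c\int|S^\circ|^2d\beta\lesssim N$. We claim that
\begin{equation}\label{ltwo}
\mathcal L(q):=\sums_{c\bmod q}\int_{|\beta|\le1/(qQ)}|S-S^\circ|^2d\beta\lesssim\begin{cases}Q(1+T/q_1)&\text{in case (a)},\\Q&\text{in case (b)}.\end{cases}
\end{equation}
This gives $\sum_{q_1\le Q/H}\mathcal L(q)\lesssim N/H$ in both cases. By Cauchy--Schwarz, the range $q_1\le Q/H$ then yields the main term with an error $\lesssim N^{9/10}+NH^{-1/2}$.

To prove \eqref{ltwo}, note that Plancherel's theorem and Lemma \ref{phase} give
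\begin{equation}\label{planch}
\int_\RR|I(\beta,\xi/L')|^2d\beta\lesssim\frac{r^2NL'}{\sqrt A\,|\xi|}\qquad(\xi\ne0,\ L'\ge1).
\end{equation}
In case (a), orthogonality modulo $q_1$ in \eqref{dual}, followed by \eqref{sizes} and \eqref{planch}, gives
\[
\mathcal L(q)\lesssim\frac{q_1+T}{q_1^2}\sum_{0<|\xi|\le X}\frac{(r',\xi)}{r^3q_0}\cdot\frac{r^3Nq}{\sqrt A\,|\xi|}\lesssim\Big(1+\frac T{q_1}\Big)\frac{NX}{\sqrt A}\lesssim Q\Big(1+\frac T{q_1}\Big).
\]

In case (b), take $1\le c\le q$. The function $\Pi$ is a linear combination, with bounded coefficients, of the $rW\lesssim1$ functions $e(\theta F(v))$ with $\theta=c/(qr)+j/(rW)$. For fixed $j$ these $\theta$ are distinct modulo $1$. Their reduced denominators $q^*$ divide $qrW$ and are at least $q/W$. Apply \eqref{poisson} to each term, and use Lemma \ref{gauss}(1) and orthogonality modulo $q^*$. Up to a negligible error, this gives
\[
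\mathcal L(q)\lesssim\max_{q^*}\frac1q\sum_{n\bmod q^*}\int_\RR\Big|\sum_{\substack{0<|\xi|\le X,\ \xi\in\Xi_{q^*}\\n_{q^*}(\xi)=n}}I(\beta,\xi/q^*)\Big|^2d\beta .
\]
Two vectors $\xi,\xi'$ in the same inner sum have $F^*(\xi)\equiv F^*(\xi')\pmod{q^*}$. By Plancherel's theorem and Lemma \ref{phase}, their inner product is negligible unless
\[
\big||F^*(\xi)|-|F^*(\xi')|\big|\lesssim Xq\sqrt A/N\lesssim qT/Q\lesssim q^* .
\]
So each $\xi$ interacts with $\lesssim1$ vectors $\xi'$, and \eqref{planch} gives $\mathcal L(q)\lesssim NX/\sqrt A\lesssim Q$. This proves \eqref{ltwo}.

\medskip
\noindent\emph{Step 3: the range $q_1>Q/H$, and case \textup{(a)}.}
In Steps 3 and 4 we replace $B$ by $BH$, so that $\lesssim$ absorbs powers of $H$. We now have $q_0\le H$ and $|\beta|\le H/Q^2$. Fix $q_0$, $c_0$, $\beta$ and a range $Y<q_1\le2Y$, with $Q/H\le Y\le Q$. By \eqref{product}, this part of \eqref{farey} is $\lesssim N^{-1}Q^{-2}\sup|\mathcal S|$, where
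\[
\mathcal S=\sum_{Y<q_1\le2Y}\varpi(q_1)\sum_{y\in\mathcal Y}\sK(q_1,y)\,\Theta_1(d_2y/q_1)\ol{\Theta_2(d_1y/q_1)} .
\]
Here $|\varpi|\le1$, and $\varpi$ is supported on integers coprime to $D$. The sums $\Theta_i$ and the set $\mathcal Y$ depend on $q_1$.

In case (a) we claim that $\sum_{q_1}\|\Theta\|_4^4\lesssim YN^4$. The term $\xi=0$ of $\Theta$ is $\lesssim N$, by \eqref{sizes}. In the other terms insert \eqref{integral}, \eqref{pizero} and Lemma \ref{gauss}(3). Fix $q_1$ modulo $W'$. By Minkowski's inequality we may also fix $t$, $j$ and the factorisation $r'=gs$. On replacing $\xi$ by $g\xi$, we obtain the sum of Lemma \ref{fourth} at the point $g^2x$, with $\Lambda=\sqrt{m+rt}/W'$ and $s\le HT\le Y$. It is multiplied by a factor $\ll rNr'^{-2}gs^{1/2}\le Ns^{-1/2}$. The claim follows.

The product $\Theta_1(d_2x)\ol{\Theta_2(d_1x)}$ has $\lesssim T$ non-zero Fourier coefficients, and their $\ell^2$ norm is at most $\|\Theta_1\|_4\|\Theta_2\|_4$. By \eqref{weil} and Cauchy--Schwarz,
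\begin{equation}\label{sa}
\mathcal S\lesssim(YT)^{1/2}\sum_{q_1}\|\Theta_1\|_4\|\Theta_2\|_4\lesssim Q^2N^2(T/Q)^{1/2}\ll Q^2N^2A^{-3\eps/4}.
\end{equation}

\medskip
\noindent\emph{Step 4: case \textup{(b)}.}
Now $L_0\lesssim1$. Fix $q_1$ modulo $L_0$, absorb this condition into $\varpi$, and move the integrals in \eqref{integral} to the outside. From here on we write $q$ for $q_1$ and $v=(q,y)$. Then $\mathcal S\lesssim N^2\sup|\mathcal S'|$, where
\[
\mathcal S'=\sum_{v\in\Z^2}\sk(v)\theta_1(v)\ol{\theta_2(v)},\qquad\sk(q,y)=\one_{Y<q\le2Y}\,\varpi(q)\one_{y\in\mathcal Y}\,\sK(q,y),
\]
and
\[
\theta_i(q,y)=\sum_{|\xi|\le X}u_{i,\xi}\,J_i(\Lambda_i\xi/q)\,e(d_{3-i}F_i^*(\xi)y/q),\qquad\Lambda_i=\sqrt{m_i+rt_i}/L_0,
\]
with $|u_{i,\xi}|\le1$ and $|t_i|\le2N$. This formula defines $\theta_i$ for all $q>0$. Since $\theta_i^2$ has degree $\lesssim Y$ in $y/q$, Lemma \ref{fourth} with $s=1$ gives
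\begin{equation}\label{lfour}
\sum_{v\in[Y/3,6Y]^2}|\theta_i(v)|^4\lesssim Y^2 .
\end{equation}

Put $K=Y^{c_*/10}$ and $\cB=[Y/2,5Y]^2\cap\Z^2$. For $v\in\cB$ and $\be=(e',e'')\in\Z^2$, put
\[
g_{i,v}(\be)=w(e'/K)w(e''/K)\,\theta_i(v+\be).
\]
Let $\mathsf M_v$ be multiplication by $\sk(v+\be)\one_{\|\be\|_\infty\le2K}$ on $\ell^2(\Z^2)$. Averaging over translates gives
\[
\mathcal S'\ll K^{-2}\sum_{v\in\cB}|\langle\mathsf M_vg_{1,v},g_{2,v}\rangle|,
\]
and \eqref{lfour} gives $\sum_v\|g_{i,v}\|_2^4\lesssim K^4Y^2$.

We next locate the Fourier transform of $g_{i,v}$. By Lemma \ref{phase}, each term of $\theta_i$ is an amplitude that is smooth at scale $Y$, multiplied by $e(\Phi_\tau^\pm(q,y))$, where
\[
\Phi_\tau^\pm(q,y)=\frac{2\Lambda_id_i^{-1/2}\tau\pm d_{3-i}\tau^2y}q,\qquad\tau\in\RR,\quad\tau^2=|F_i^*(\xi)|\lesssim T .
\]
The derivatives of $\Phi_\tau^\pm$ of order $j$ are $\ll_jB^CA^\eta Y^{1-j}$. By Poisson summation and integration by parts, the Fourier transform of $g_{i,v}$ on $(\RR/\Z)^2$ is therefore negligible, except within $A^\eta/K$ of one of the points $\nabla\Phi_\tau^\pm(v)$. As $\tau$ varies over an interval, these points trace two parabolic arcs of length $\lesssim1$. The arcs move by $\lesssim1/K$ when $y$ moves by $Y/K$. For each $q$ we can thus cut the range of $y$ into $O(K)$ intervals with the following property. On each interval there are fixed sets $\mathcal N_1,\mathcal N_2\subset(\RR/\Z)^2$, of measure $\lesssim1/K$, such that the Fourier transform of $g_{i,v}$ is negligible outside $\mathcal N_i$.

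Let $\mathsf P_i$ be the projection of $\ell^2(\Z^2)$ onto the frequencies in $\mathcal N_i$. It is convolution with a function $\pi_i$ satisfying $|\pi_i|\le|\mathcal N_i|$ and $\sum|\pi_i|^2=|\mathcal N_i|$. Up to a negligible error,
\[
|\langle\mathsf M_vg_{1,v},g_{2,v}\rangle|\le\|\mathsf P_2\mathsf M_v\mathsf P_1\|\,\|g_{1,v}\|_2\|g_{2,v}\|_2 .
\]
The fourth power of this operator norm is at most the trace of $(\mathsf P_1\mathsf M_v^*\mathsf P_2\mathsf M_v)^2$, which equals
\begin{multline*}
\sum_{\|\be_1\|_\infty,\dots,\|\be_4\|_\infty\le2K}\ol{\sk(v+\be_1)}\,\sk(v+\be_2)\,\ol{\sk(v+\be_3)}\,\sk(v+\be_4)\\
\times\pi_2(\be_1-\be_2)\pi_1(\be_2-\be_3)\pi_2(\be_3-\be_4)\pi_1(\be_4-\be_1).
\end{multline*}
The terms with $\{\be_1,\be_3\}=\{\be_2,\be_4\}$ contribute
\[
\ll K^2|\mathcal N_1||\mathcal N_2|\big(|\mathcal N_1|+|\mathcal N_2|\big)\lesssim1/K .
\]
We sum each of the $O(K^8)$ other terms over $v$. For fixed $q$, the range of $y$ splits into $\lesssim K$ intervals, on each of which the term is a bounded constant times $\Delta(q,y)$. Lemma \ref{fractions} applies if $B$ is a sufficiently small power of $A$, and it gives
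\[
\sum_{v\in\cB}\|\mathsf P_2\mathsf M_v\mathsf P_1\|^4\lesssim Y^2K^{-1}+K^9Y^{2-c_*}\ll Y^2K^{-1}.
\]
By H\"older's inequality,
\[
\mathcal S'\lesssim K^{-2}(Y^2)^{1/4}(Y^2K^{-1})^{1/4}(K^4Y^2)^{1/2}=Y^2K^{-1/4}.
\]
As $Y\ge A^{1/4}$, we conclude that
\begin{equation}\label{sb}
\mathcal S\lesssim Q^2N^2A^{-c_*/160}.
\end{equation}

We now return to the original $B$. By Step 2, \eqref{sa} and \eqref{sb}, the error in the theorem is
\[
\ll B^CA^\eta N\big(N^{-1/10}+H^{-1/2}+H^CA^{-\gamma_1}\big),
\]
where $\gamma_1=3\eps/4$ in case (a) and $\gamma_1=c_*/160$ in case (b). Choose $H$ to be a sufficiently small power of $A$ in terms of $\gamma_1$, and then take the exponent of $B$ sufficiently small. In case (b) these choices are absolute, and they determine $\gamma_0$. In case (a) they determine $\gamma\le\gamma_0$. \qed

\end{document}
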